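\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{An elementary integration of close encounters in
the spatial restricted three--body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
Cardin and Guzzo proved that the Hamilton--Jacobi equation of the
Kustaanheimo--Stiefel Hamiltonian has a complete integral which is analytic
near collision. We give a short proof of their theorem. One recursion, written
in the original variables, produces the Taylor series for all values of the
parameters, and one inequality for homogeneous polynomials shows that it
converges. The proof uses neither the geometry of the regularization nor the
Cauchy--Kowalevski theorem.
\end{abstract}

\section{Introduction}

\noindent
{\bf A.} {\it Motivations.} In the circular restricted three-body problem a
massless particle is attracted by two bodies $P_1,P_2$, of masses $1-\mu$ and
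$\mu$, in uniform circular motion. The passages of the particle very near one of
them, which are typical of comets and of gravity assists, can be described by
convergent series. For planar motions this is due to Levi-Civita \cite{LC}, who
regularized the collision and then solved the Hamilton--Jacobi equation around
it. Cardin and Guzzo \cite{CGann,CG} obtained the corresponding result in space,
for the regularization of Kustaanheimo and Stiefel \cite{KS} (KS in what
follows). Later developments include the regularization of the elliptic problem
in \cite{RG} and the Birkhoff normal forms of fast planar encounters in
\cite{G}. The purpose of this note is to simplify the proof of the main theorem
of \cite{CG}.

\medskip\noindent
{\bf B.} {\it Statement of the main result.} The position of the particle
relative to $P_2$, in the rotating frame, is represented as $\pi(u)$, where
$u\in\mathbb R^4$ and
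$$
\pi_1=u_1^2-u_2^2-u_3^2+u_4^2,\qquad \pi_2=2(u_1u_2-u_3u_4),\qquad
\pi_3=2(u_1u_3+u_2u_4).
$$
Its distance from $P_2$ is $|u|^2$. Let $U$ be the momenta conjugate to $u$, and
let $\nabla$ be the gradient with respect to $u$. For the value $E$ of the
energy, the KS Hamiltonian of \cite{CG} is
\begin{equation}\label{K}
{\cal K}(u,U;E)=\frac18\,|U-B(u)|^2-\mu-V(u;E,\mu),
\end{equation}
where $B=\pi_1\nabla\pi_2-\pi_2\nabla\pi_1$ is the vector potential denoted
there by $b_{(0,0,1)}$, and
\begin{equation}\label{V}
V=|u|^2\left[E_\mu+\frac{\pi_1^2+\pi_2^2}{2}
+(1-\mu)\left(\frac1{\sqrt{1+2\pi_1+|u|^4}}-1+\pi_1\right)\right],
\end{equation}
with $E_\mu=E+(1-\mu)+(1-\mu)^2/2$. The motions of the particle correspond to
the orbits of ${\cal K}$ on which both ${\cal K}$ and the bilinear form
$$
l(u,U)=u_4U_1-u_3U_2+u_2U_3-u_1U_4
$$
vanish. For complex arguments, the squared norms in (\ref{K}), (\ref{V}) and in
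(\ref{HJ}) below stand for sums of squares.

\medskip\noindent
{\bf Theorem 1.} {\it Let $E_*\in\mathbb R$ and $\mu_*>0$. Choose any
$a\in(0,\mu_*)$, $b>0$, $c\in(0,1)$, and set
$$
Q=\{(\nu,E,\mu)\in\mathbb R^4\times\mathbb C^2:\
\big||\nu|-1\big|\le c,\ \ |E-E_*|\le b,\ \ |\mu-\mu_*|\le a\}.
$$
There are $d>0$, a neighbourhood ${\cal P}$ of $Q$ in $\mathbb C^6$, and a
function $W(u,\nu;E,\mu)$, holomorphic on
$\{u\in\mathbb C^4:|u|<d\}\times{\cal P}$ and real for real arguments, with the
following properties.
\begin{itemize}
\item[(i)] $W$ solves the Hamilton--Jacobi equation
\begin{equation}\label{HJ}
{\cal K}(u,\nabla W;E)=\mu\,(|\nu|^2-1).
\end{equation}
\item[(ii)] $W$ is a complete integral:
$\det(\partial^2W/\partial u_i\partial\nu_j)\ne0$ for $|u|<d$ and
$(\nu,E,\mu)\in Q$.
\item[(iii)] The Taylor series of $W$ in $u$ is given to every order by the
explicit recursion (\ref{rec}), and
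$$
W=\sqrt{8\mu}\,\sum_{j=1}^4\nu_ju_j+{\cal O}_3(u).
$$
\end{itemize}}

\noindent
Taking, for instance, $a=\mu_*/2$, $b=1$, $c=1/2$, all the constants depend only
on $E_*,\mu_*$, and we have Theorem 1 of \cite{CG}.

\medskip\noindent
{\bf C.} {\it On the proof of Theorem 1.} The argument of \cite{CG} has a
geometric and an analytic part. In the first, the KS Hamiltonian is derived in
every rotated and rescaled Cartesian frame, the changes of frame are lifted to a
family of $4\times4$ matrices depending on $\nu$, and the lifts are shown to
conjugate the Hamiltonians. In the second, the Cauchy--Kowalevski theorem is
applied twice, first for a domain common to all the frames and then for the
analyticity in the parameters, and the solutions are matched by uniqueness.

None of these steps is needed. We use only that $B$ and $V$ are holomorphic and
vanish to second order at $u=0$. The term of each degree in (\ref{HJ}) prescribes
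the derivative, in the direction $\nu$, of a new homogeneous term of $W$, and we
find this term by integrating from the hyperplane $\nu\cdot u=0$. In a norm
adapted to the hyperplane, integration gains a factor equal to the degree, while
differentiation loses at most a constant times the degree. The two factors
cancel, and convergence reduces to a quadratic inequality between numbers. The
only analytic tools are Cauchy's inequality and Weierstrass' theorem on uniform
limits of holomorphic functions.

\medskip\noindent
{\bf D.} {\it Relation to earlier methods.} The normalization $W=0$ on a
hyperplane which turns with the parameters is Levi-Civita's in the plane, and it
is the one reached in \cite{CG} after the change of frame. We therefore obtain
the same function $W$ as \cite{CG}. The compensation of a derivative by an
integral is the classical mechanism behind Cauchy's majorants. Our Lemma 1 is a
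form of it close to the estimates on conical domains of Nagumo \cite{N} and
Walter \cite{Wal}, and to those in Banach spaces of power series of Wagschal
\cite{Wag} and Chaperon \cite{Ch}. The bound for the derivative of a homogeneous
polynomial which enters its proof is also classical, see \cite{H}. We claim no
novelty for these devices, and we prove what we use. Our contribution is to show
that, applied directly to (\ref{HJ}), they give the whole of Theorem 1.

\medskip
Section 2 rewrites the equation, Section 3 solves it formally, Section 4 contains
the estimates, and Section 5 concludes the proof of Theorem 1. Section 6, which
is not needed for the theorem, derives the canonical transformation that
integrates the encounters. The application to Cartesian first integrals made in
\cite{CG} is not discussed here.

\section{The KS Hamiltonian in the complex domain}

For $x,x'\in\mathbb C^4$ we write $x\cdot x'=\sum_j x_jx'_j$, and from now on
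$|x|$ is the Hermitian norm. Thus $|x|=\max_{|v|=1}|v\cdot x|$. With
$$
p=\sqrt{8\mu}\,\nu
$$
(principal square root), equation (\ref{HJ}) becomes
\begin{equation}\label{eik}
(\nabla W-B)\cdot(\nabla W-B)=p\cdot p+8V .
\end{equation}

\noindent
{\bf The parameters.} On the compact set $Q$ we have ${\rm Re}\,\mu>0$ and
$|p|^2=|p\cdot p|>0$. Hence there are $m>0$ and a bounded open neighbourhood
${\cal P}\subset\mathbb C^6$ of $Q$ on which ${\rm Re}\,\mu>0$, $|p|\ge m$, and
\begin{equation}\label{cone}
0<|p|^2\le 2\,|p\cdot p| .
\end{equation}

\noindent
{\bf The potentials.} For $|u|\le1/2$ we have $|2\pi_1+(u\cdot u)^2|\le9/16$.
So $V$ is holomorphic near this closed ball, and it is a polynomial in $E,\mu$.
The expansions in homogeneous polynomials of $u$ have the form
$$
B=\sum_{k\ge2}B_k,\qquad V=\sum_{k\ge2}V_k ,
$$
where in fact $B=B_3$. Let $M$ bound $|B|$ and $|V|$ for $|u|\le1/2$ and
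parameters in ${\cal P}$. Cauchy's inequality on complex lines through the origin
gives
\begin{equation}\label{data}
|B_k(u)|\le 2^kM|u|^k,\qquad |V_k(u)|\le2^kM|u|^k .
\end{equation}

\section{The Hamilton--Jacobi equation: the formal solution}

In this section and the next, $p$ is any vector satisfying (\ref{cone}). Each
$u\in\mathbb C^4$ splits uniquely as
$$
u=y+\tau p,\qquad p\cdot y=0,\qquad \tau=\frac{p\cdot u}{p\cdot p}.
$$
For a homogeneous polynomial $f$ of degree $k$, define
\begin{equation}\label{I}
If(u)=\int_0^\tau f(y+\theta p)\,d\theta
=\sum_{j=0}^k\frac{(-1)^j\,\tau^{j+1}}{(j+1)!}\,(p\cdot\nabla)^jf(u).
\end{equation}
In the variables $(y,\tau)$ the operator $p\cdot\nabla$ is
$\partial/\partial\tau$. Therefore $If$ is the only polynomial which satisfies
$p\cdot\nabla If=f$ and vanishes for $p\cdot u=0$. It is homogeneous of degree
$k+1$.

\medskip\noindent
{\bf Proposition 1.} {\it Equation (\ref{eik}) has exactly one formal solution
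$W=p\cdot u+W_3+W_4+\cdots$, with $W_k$ homogeneous of degree $k$, which vanishes
for $p\cdot u=0$. It is determined, for $k=2,3,\ldots$, by
\begin{equation}\label{rec}
W_{k+1}=I\Big(4V_k+p\cdot B_k-\frac12\sum_{\substack{i+j=k\\ i,j\ge2}}
G_i\cdot G_j\Big),\qquad G_k=\nabla W_{k+1}-B_k .
\end{equation}
The coefficients of each $W_k$ are real polynomials in $p$, $1/(p\cdot p)$, $E$
and $\mu$.}

\medskip\noindent
{\bf Proof of Proposition 1.} We have $\nabla W-B=p+G$ with
$G=\sum_{k\ge2}G_k$, so (\ref{eik}) reads $p\cdot G=4V-\frac12\,G\cdot G$. Its
part of degree $k$ says that $p\cdot\nabla W_{k+1}$ equals the polynomial in
brackets in (\ref{rec}), which involves only $G_2,\ldots,G_{k-2}$. This and the
condition on the hyperplane are equivalent to (\ref{rec}). The last assertion
follows by induction from (\ref{I}). \hfill$\square$

\section{The Hamilton--Jacobi equation: convergence}

We measure $u=y+\tau p$ with the norm
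$$
\|u\|=|y|+|\tau|\,|p| .
$$
By (\ref{cone}) we have $|\tau||p|\le2|u|$, hence $|y|\le3|u|$, and so
\begin{equation}\label{equiv}
|u|\le\|u\|\le5|u| .
\end{equation}
For a scalar or vector homogeneous polynomial $f$ of degree $k$, put
$[f]=\max_{\|u\|\le1}|f(u)|$, so that $|f(u)|\le[f]\,\|u\|^k$. The point of the
following bound is that it does not depend on $k$.

\medskip\noindent
{\bf Lemma 1.} {\it Every scalar homogeneous polynomial $f$ of degree $k\ge1$
satisfies
$$
[\nabla If]\le \frac{14}{|p|}\,[f].
$$}

\noindent
{\bf Proof of Lemma 1.} Integrating along the segment from $0$ to $\tau$, we get
$$
|If(u)|\le[f]\int_0^{|\tau|}\big(|y|+\theta|p|\big)^k\,d\theta
\le\frac{[f]\,\|u\|^{k+1}}{(k+1)\,|p|}.
$$
Let $\|u\|\le1$ and $|v|=1$. If $z\in\mathbb C$ and $|z|\le1/(5k)$, then
$\|u+zv\|\le1+1/k$ by (\ref{equiv}). Cauchy's inequality for
$z\mapsto If(u+zv)$ on this disc gives
$$
|v\cdot\nabla If(u)|\le5k\,\frac{[f]\,(1+1/k)^{k+1}}{(k+1)\,|p|}
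=5\Big(1+\frac1k\Big)^k\,\frac{[f]}{|p|}\le\frac{5e}{|p|}\,[f],
$$
and $5e<14$. \hfill$\square$

\medskip\noindent
{\bf Proposition 2.} {\it Suppose that $r>0$ satisfies
\begin{equation}\label{small}
\varepsilon(r):=\sum_{k\ge2}\left(\frac{15\,[B_k]}{|p|}
+\frac{56\,[V_k]}{|p|^2}\right)r^k\le\frac1{28}.
\end{equation}
Then $\sum_{k\ge2}[G_k]\,r^k\le|p|/14$, and
\begin{equation}\label{geom}
|W_{k+1}(u)|\le\frac{|p|\,|u|}{14}\left(\frac{5|u|}{r}\right)^k
\qquad\text{for all } k\ge4 .
\end{equation}}

\noindent
{\bf Proof of Proposition 2.} From (\ref{rec}) and Lemma 1,
$$
[G_k]\le15\,[B_k]+\frac{56}{|p|}\,[V_k]
+\frac7{|p|}\sum_{\substack{i+j=k\\ i,j\ge2}}[G_i]\,[G_j].
$$
Multiply by $r^k/|p|$ and sum over $2\le k\le N$. The numbers
$\sigma_N=\sum_{k=2}^N[G_k]r^k/|p|$, with $\sigma_1=0$, then satisfy
$$
\sigma_N\le\frac1{28}+7\,\sigma_{N-1}^2 .
$$
Since $1/28+7/14^2=1/14$, induction gives $\sigma_N\le1/14$ for every $N$. In
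particular $|G_k(u)|\le(|p|/14)(5|u|/r)^k$. For $k\ge4$ we have $B_k=0$, so
Euler's identity reads $(k+1)W_{k+1}=u\cdot G_k$, and (\ref{geom}) follows.
\hfill$\square$

\section{The Hamilton--Jacobi equation: a complete integral}

{\bf Proof of Theorem 1.} By (\ref{data}) and (\ref{equiv}), both $[B_k]$ and
$[V_k]$ are at most $2^kM$. Hence, for $r\le1/4$ and all parameters in
${\cal P}$,
$$
\varepsilon(r)\le8Mr^2\left(\frac{15}{m}+\frac{56}{m^2}\right).
$$
Fix $r\in(0,1/4]$ for which the right-hand side is at most $1/28$.

By Proposition 1, each $W_k$ is holomorphic on $\mathbb C^4\times{\cal P}$ and
real for real arguments. By (\ref{geom}), the series
$W=p\cdot u+\sum_{k\ge3}W_k$ converges locally uniformly on
$\{|u|<r/5\}\times{\cal P}$. Its sum is therefore holomorphic jointly in all the
variables, and it satisfies (iii). The two sides of (\ref{eik}) are holomorphic
for $|u|<r/5$ and have the same Taylor series, which proves (i). Finally, at
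$u=0$ the matrix $(\partial^2W/\partial u_i\partial\nu_j)$ is $\sqrt{8\mu}$ times
the identity, and its determinant is $64\mu^2\ne0$. Since $Q$ is compact, (ii)
holds for some $d\in(0,r/5]$. \hfill$\square$

\medskip\noindent
{\bf Remark 1.} The first step of (\ref{rec}) gives
$$
W_3=4E_\mu\,I(u\cdot u)=E_\mu\sqrt{\frac2\mu}\;\frac{\nu\cdot u}{\nu\cdot\nu}
\left(u\cdot u-\frac23\,\frac{(\nu\cdot u)^2}{\nu\cdot\nu}\right).
$$
The integral constructed in \cite{CG} also has the form
$p\cdot u+{\cal O}_3(u)$ and vanishes for $\nu\cdot u=0$. By Proposition 1 it
coincides with ours.

\medskip\noindent
{\bf Remark 2.} Condition (\ref{small}) also shows how the domain of convergence
depends on the mass and the energy. Let the parameters be real, with
$0<\mu\le1/2$ and $|\nu|\ge1/2$, so that $|p|^2\ge2\mu$. By (\ref{V}), the
function $V-E_\mu\,u\cdot u$ is ${\cal O}_6(u)$, and on $|u|\le1/2$ it is bounded
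independently of $E,\mu$. Since $B$ is cubic, for $r\le1/4$ we get
$$
\varepsilon(r)\le C\left(\frac{r^3}{\sqrt\mu}+\frac{|E_\mu|\,r^2+r^6}{\mu}\right)
$$
with an absolute constant $C$. The series therefore converges for
$$
|u|^2<\gamma\,\min\{\mu^{1/3},\ \mu/|E_\mu|\},
$$
with an absolute constant $\gamma>0$. When $|E_\mu|\le\mu^{2/3}$, this distance
from $P_2$ is a fixed fraction of Hill's radius.

\section{The canonical transformation}

We now recover from our construction the properties of $W$ which are used in
\cite{CG} to integrate the encounters. All variables are real, $E$ and $\mu$ are
fixed in the range of Theorem 1, and
$\Sigma=\{\nu\in\mathbb R^4:\big||\nu|-1\big|\le c\}$.

\medskip\noindent
{\bf Proposition 3.} {\it For small $d_0>0$, the equations
$$
U=\frac{\partial W}{\partial u}(u,\nu),\qquad
n=\frac{\partial W}{\partial\nu}(u,\nu),\qquad\nu\in\Sigma,
$$
define an injective analytic canonical map $(u,U)\mapsto(n,\nu)$ on the set
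$$
|u|<d_0,\qquad \big|\,|U|/\sqrt{8\mu}-1\big|<c/2 .
$$
This map carries ${\cal K}$ into $\mu(|\nu|^2-1)$, and $l(n,\nu)=l(u,U)$.}

\medskip\noindent
{\bf Proof of Proposition 3.} Write $\nabla W=\sqrt{8\mu}\,(\nu+\psi(u,\nu))$.
Both $\psi$ and $\partial\psi/\partial\nu$ vanish at $u=0$. So, for small $d_0$,
$|u|<d_0$ and $\nu\in\Sigma$, we have $|\psi|\le c/2$, and
$\partial\psi/\partial\nu$ has operator norm at most $1/2$. Put
$w=U/\sqrt{8\mu}$. The closed ball of centre $w$ and radius $c/2$ lies in
$\Sigma$, contains every solution $\nu\in\Sigma$ of $\nu=w-\psi(u,\nu)$, and is
mapped into itself by the contraction $\nu\mapsto w-\psi(u,\nu)$. Hence $\nu$
exists and is unique, and it is analytic in $(u,U)$ by the implicit function
theorem.

For fixed $\nu$, the derivative of $u\mapsto n/\sqrt{8\mu}$ differs from the
identity by $(\partial\psi/\partial\nu)^T$, so this map is injective on the ball
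$|u|<d_0$. Thus $(n,\nu)$ determines $(u,U)$. The transformation is canonical
because $U\cdot du+n\cdot d\nu=dW$, and the new Hamiltonian is given by
(\ref{HJ}).

Finally, let $\Omega u=(-u_4,u_3,-u_2,u_1)$ and $S=e^{\alpha\Omega}$. The
rotation $S$ multiplies $u_1+iu_4$ by $e^{i\alpha}$ and $u_2+iu_3$ by
$e^{-i\alpha}$. It therefore preserves $\pi_1$ and
$\pi_2+i\pi_3=2(u_1+iu_4)(u_2+iu_3)$, whence $V(Su)=V(u)$ and $B(Su)=SB(u)$. The
uniqueness in Proposition 1 now gives $W(Su,S\nu)=W(u,\nu)$. Differentiating at
$\alpha=0$, we find $U\cdot\Omega u+n\cdot\Omega\nu=0$, which is
$l(u,U)=l(n,\nu)$. \hfill$\square$

\medskip
On the level ${\cal K}=0$ we have $|U|\to\sqrt{8\mu}$ as $u\to0$. After reducing
$d_0$, Proposition 3 thus covers every point of this level with $|u|<d_0$. In
terms of the regularized time $s$, the close encounters are the arcs of the
straight lines
$$
\nu(s)=\nu(0),\qquad n(s)=n(0)+2\mu\,\nu(0)\,s,
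$$
with $|\nu(0)|=1$ and $l(n(0),\nu(0))=0$, which lie in the image of the
transformation.

\end{document}
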